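# Sharp Threshold for the Pairing Constraint and Anderson's Theorem in Impure Superconductors

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when Kim's pairing constraint changes the mean-field transition temperature of a three-dimensional s-wave superconductor. No impurity average is taken. Let $W$ be the amplitude of the potential and $\Gamma$ its largest local Born scattering rate, both in units of the Fermi energy. We prove that Gor'kov's kernel and the constrained kernel both give the clean value $T_{c0}$, for every configuration, when $(W\Gamma)^{1/2}\ll T_{c0}$ up to logarithms. For short-wavelength disorder this condition reads $W\ll T_{c0}^{2/3}$, and the exponent $2/3$ is optimal. Beyond the threshold we construct a potential for which Gor'kov's kernel gives $T_c=W^{3/2+o(1)}$, the largest value possible, while the constrained kernel still gives $T_{c0}$. This can happen even in the clean limit $\Gamma\ll T_{c0}$.

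## I. Introduction

Kim and Overhauser$^1$ questioned whether the Abrikosov-Gor'kov theory$^2$ agrees with Anderson's theorem.$^3$ Kim$^4$ traced the difficulty to Gor'kov's kernel, which pairs every scattered state with every other, and proposed keeping only time-reversed partners. This gives the BCS gap equation in the basis of exact eigenstates, which is also used in theories of strong disorder.$^{5-7}$ Reference 4 does not bound the discarded terms, so it leaves open when they matter.

Later work showed that special configurations can control the solution of Gor'kov's equation. Suslov$^8$ found that one resonant level $\psi$ gives $T_c=(g/4)\int\psi^4$, where $g$ is the attraction. He argued that strong violations of Anderson's theorem require strong atomic-scale defects. Dodaro and Kivelson$^9$ argued that the mean-field $T_c$ of an infinite random system equals that of the best configuration allowed by the ensemble, but did not determine this value. Rigorous expansions are known for weak, slowly varying fields at fixed coupling.$^{10}$ For an arbitrary potential, the elementary expansion of the Green's function requires $W\ll T$.

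We go beyond that range with a bound valid for every bounded potential. For short-wavelength disorder we also give a matching example. Together they fix, up to logarithms, the highest attainable $T_c$ and the point at which the constraint can begin to matter.

The bound uses the Frank-Sabin form$^{11}$ of the Stein-Tomas theorem. The Stein-Tomas theorem has entered BCS theory before, for homogeneous systems.$^{12}$ The example uses the resonant potential of von Neumann and Wigner,$^{13}$ confined to narrow tubes in the spirit of Ref. 14, and Córdoba's count of tube overlaps.$^{15}$ Enhancement of pairing by degenerate shells and by cavities was proposed in other settings in Ref. 16.

## II. Gor'kov's Kernel and the Pairing Constraint

### A. The two kernels

We set $\hbar=k_B=2m=k_F=1$, so that $E_F=1$. The normal-state Hamiltonian on $\mathbb R^3$ is

$$H=H_0+U,\qquad H_0=p^2-1,\qquad U\text{ real},\quad |U|\le W .$$

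The clean density of states is $\nu(\epsilon)=\sqrt{1+\epsilon}/4\pi^2$. The contact attraction is $g$, and $\lambda=g\nu(0)$.

As Ref. 4 prescribes, the retardation cutoff acts on the energies of the scattered states. We use a smooth cutoff $0\le h\le1$, equal to 1 near zero and supported in $(-\frac12,\frac12)$. Throughout, $g$ and $W$ are sufficiently small, and $\ell=\ln(1/W)$. Positive constants $C,c$ depend only on $h$ unless stated otherwise.

Define

$$f(\epsilon,\epsilon')=T\sum_\omega\frac1{(\epsilon-i\omega)(\epsilon'+i\omega)}=\frac{\tanh(\epsilon/2T)+\tanh(\epsilon'/2T)}{2(\epsilon+\epsilon')}>0,\tag{1}$$

and put $\chi(\epsilon)=f(\epsilon,\epsilon)$ and $Y=h\sqrt\chi$. The Schwarz inequality for the Matsubara sum gives

$$h(\epsilon)h(\epsilon')f(\epsilon,\epsilon')\le Y(\epsilon)Y(\epsilon')\le 1/4T .\tag{2}$$

For a discrete spectrum, the quadratic form of Gor'kov's kernel is

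$$g\sum_{nm}h(\epsilon_n)h(\epsilon_m)f(\epsilon_n,\epsilon_m)\,|\langle n|\Delta|m\rangle|^2 .$$

The constrained kernel, Eq. (11) of Ref. 4, keeps only $n=m$.

We need these forms in infinite volume. For operators, $\|X\|_p$ denotes the Schatten norm, so $p=2$ is the Hilbert-Schmidt norm and $p=\infty$ is the operator norm. For functions, $\|\Delta\|$ is the $L^2$ norm. Pair potentials are real, bounded and compactly supported.

Let $P_I$ be the spectral projections of $H$, and define a positive measure by $M_\Delta(I\times J)=\|P_I\Delta P_J\|_2^2$. Since $P_{[-1,1]}(p^2+1)$ is bounded and $(p^2+1)^{-1}$ is square integrable,

$$M_\Delta([-1,1]\times\mathbb R)\le C\|\Delta\|^2 .\tag{3}$$

Allowing only pairs whose energies differ by at most $s$, we set

$$Q_s(\Delta)=\iint_{|\epsilon-\epsilon'|\le s}h(\epsilon)h(\epsilon')f(\epsilon,\epsilon')\,dM_\Delta,\qquad k_s(T)=\sup_{\|\Delta\|=1}Q_s(\Delta).\tag{4}$$

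Gor'kov's theory is $k^G=k_\infty$. We define the constrained theory by $k^A=\lim_{s\downarrow0}k_s$. In a finite system with nondegenerate levels this is exactly Kim's prescription. In our setting it means that the thermodynamic limit is taken first.

In either theory,

$$T_c=\sup\{T:\ g\,k(T)\ge1\}.$$

Because $f>0$, we have $k^A\le k^G$ and $T_c^A\le T_c^G$.

### B. Homogeneous system

For $U=0$ both theories give $k_0(T)=\int Y^2\nu\,d\epsilon$, as Sec. III A confirms. This function is strictly decreasing, and for $T\to0$,

$$k_0=\nu(0)\ln(1/T)+O(1),\qquad T\,dk_0/dT\to-\nu(0).\tag{5}$$

The solution $T_{c0}$ of $gk_0=1$ is of order $e^{-1/\lambda}$.

### C. Strength of the disorder

Let $w_{{\bf y},R}({\bf r})=(1+|{\bf r}-{\bf y}|^2/R^2)^{-1}$, and define

$$\Gamma=W^2+\sup_{{\bf y},\,R\ge1}\frac1{R^3}\int\frac{|\widehat{w_{{\bf y},R}U}({\bf q})|^2}{|{\bf q}|+W}\,d{\bf q},\qquad \Lambda=(W\Gamma)^{1/2}.\tag{6}$$

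The Born rate $1/\tau$ is the integral of the power spectrum of $U$ against $1/|{\bf q}|$ over $|{\bf q}|<2$. Thus $\Gamma$ measures its largest local value. Plancherel's theorem gives $W^{3/2}\le\Lambda\le CW$ for every potential.

We call $U$ a *short-wavelength potential*, and write $U\in\mathcal S_W$, if

$$U=\nabla\cdot{\bf F},\qquad |U|\le W,\quad |{\bf F}|\le W .$$

Up to a constant factor in $W$, this class contains every bounded potential whose Fourier transform vanishes in a fixed neighborhood of zero. It also contains the change of potential caused by bounded displacements of atoms.

For this class $\Lambda\le CW^{3/2}$. To see this, write $wU=\nabla\cdot(w{\bf F})-\nabla w\cdot{\bf F}$. Sobolev's inequality gives

$$\||p|^{-1}wU\|\le\|w{\bf F}\|+C\|\nabla w\cdot{\bf F}\|_{L^{6/5}}\le CWR^{3/2}.$$

The same bound holds for $\|wU\|$, so the Schwarz inequality gives $\Gamma\le CW^2$.

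### D. Results

**(i) Arbitrary potential.** For $k=k^A$ or $k^G$ and $0<T\le1$,

$$\big|\sqrt{k(T)}-\sqrt{k_0(T)}\big|\le C\ell^2\sqrt{\Lambda/T}.\tag{7}$$

Put $x=\Lambda\ell^4/(\lambda T_{c0})$. In both theories,

$$|\ln(T_c/T_{c0})|\le C\sqrt x\quad\text{if }x\le c,\qquad T_c\le C\max\{T_{c0},\ \Lambda\ell^4/\lambda\}\quad\text{always}.\tag{8}$$

**(ii) Finite defect.** If $U$ has compact support, then $k^A=k_0$ and $T_c^A=T_{c0}$ exactly.

**(iii) Extremal defect.** There is a smooth $U_*\in\mathcal S_W$, supported in the ball $|{\bf r}|\le21\ell/W$, such that

$$T_c^G\ge c\,\lambda W^{3/2}/\ell\qquad\text{whenever }g\ge W^{1/5}.\tag{9}$$

The same bound holds for every $U$ with $|U|\le W$ that differs from $U_*$ by at most $W^2$ in that ball.

Sections III, IV and V prove these statements in turn. Section VI extracts the threshold.

## III. Inhomogeneous System: Arbitrary Potential

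### A. Reduction to one operator

For an operator $X$ with kernel $X({\bf r},{\bf r}')$, define the norm

$$|||X|||=\sup_{\Delta\ge0,\ \|\Delta\|=1}\|\Delta^{1/2}X\Delta^{1/2}\|_2 .$$

Its square is the norm of the integral operator with kernel $|X({\bf r},{\bf r}')|^2$. For a function of momentum,

$$|||a(p)|||^2=(2\pi)^{-3}\int|a|^2\,d{\bf p}.$$

In particular $|||Y(H_0)|||^2=k_0$. By Eq. (2),

$$Q_s(\Delta)\le{\rm Tr}\,[\Delta Y(H)\Delta Y(H)]\le|||Y(H)|||^2\,\|\Delta\|^2.\tag{10}$$

For a lower bound, take $\Delta_L({\bf r})=L^{-3/2}\Delta_1(({\bf r}-{\bf r}_0)/L)$, with $\Delta_1\ge0$ smooth and normalized and $L\ge1$. Let $\Phi=(H+2)^{-1}$. Then

$$[\Phi,\Delta_L]=\Phi\,\{2\nabla\cdot(\nabla\Delta_L)-(\nabla^2\Delta_L)\}\,\Phi .$$

Here $\Phi\nabla$ is bounded, and $\|v\Phi\|_2\le C\|v\|$ for any function $v$. Hence

$$\iint\Big|\frac1{\epsilon+2}-\frac1{\epsilon'+2}\Big|^2dM_{\Delta_L}=\|[\Phi,\Delta_L]\|_2^2\le C/L^2 .$$

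So on bounded energy ranges $M_{\Delta_L}$ concentrates on the diagonal, where the first inequality in Eq. (2) is an equality. Using Eq. (3), for fixed $s,T>0$ we obtain

$$Q_s(\Delta_L)-\|\Delta_L^{1/2}Y(H)\Delta_L^{1/2}\|_2^2\to0\qquad(L\to\infty),\tag{11}$$

uniformly in ${\bf r}_0$. With $H_0$ in place of $H$, the squared norm tends to $k_0$ by dominated convergence.

Equations (10) and (11) and the triangle inequality give, for all $s>0$,

$$\big|\sqrt{k_s}-\sqrt{k_0}\big|\le|||Y(H)-Y(H_0)|||.\tag{12}$$

### B. Change of the Green's function

Let $|E|\le\frac12$ and $0<\eta\le3$. Write $G=(H-E\mp i\eta)^{-1}$, define $G_0$ in the same way from $H_0$, and put $Z=G-G_0=-G_0UG$. We prove

$$|||Z|||\le C\ell^2\Lambda^{1/2}/\eta .\tag{13}$$

**Energy shells.** Put $\xi=p^2-1-E$. Fix a smooth even function $\theta$, equal to 1 on $[0,1]$, nonincreasing on $[1,2]$ and zero beyond. Let $b_j=2^j\Lambda$, and let $J$ be the last index with $b_J\le1/40$. The multipliers

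$$m_0=\theta(\xi/b_0),\qquad m_j=\theta(\xi/b_j)-\theta(\xi/b_{j-1})\quad(1\le j\le J),\qquad m_{J+1}=1-\theta(\xi/b_J)$$

sum to 1, and there are at most $C\ell$ of them. Cyclicity of the trace and the Schwarz inequality give

$$\|\Delta^{1/2}m_jZm_k\Delta^{1/2}\|_2^2\le\|m_j\Delta m_jZ\|_2\,\|m_k\Delta m_kZ^\dagger\|_2 .$$

The operator $Z^\dagger$ is $Z$ with the opposite sign of $\eta$. Therefore Eq. (13) follows by summing over $j$ and $k$, once we show

$$\|m_j\Delta m_jZ\|_2\le C\Lambda^{1/2}\|\Delta\|/\eta\qquad\text{for every }j.\tag{14}$$

Let $d=\max(W,\eta)$ and $D=(\xi^2+d^2)^{1/2}$. We shall use

$$\|Z\|_\infty\le\min\Big(\frac2\eta,\frac W{\eta^2}\Big)\le\frac{2W}{\eta d},\qquad\|DG\|_\infty\le\frac{3d}\eta .\tag{15}$$

The second bound follows from $\xi G=(H-E)G-UG$.

For $j=0$, Eq. (14) follows from $\|m_0\Delta\|_2\le C\Lambda^{1/2}\|\Delta\|$. For $j=J+1$, it follows from

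$$\|\Delta m_{J+1}G_0\|_2\,\|UG\|_\infty\le C\|\Delta\|W/\eta$$

and $W\le\Lambda^{1/2}$.

Now fix $1\le j\le J$, and write $m=m_j$ and $b=b_j$. On the support of $m$ we have $b/2\le|\xi|\le2b$. Let $\Pi$ be the projection onto the wider shell $|\xi|\le10b$.

**Restriction estimate.** Let $T_S$ be convolution with the Fourier transform of the surface measure of the unit sphere. Theorem 2 of Ref. 11, in dimension three and with $q=2$, states that

$$\|v_1T_Sv_2\|_4\le C\|v_1\|_{L^4}\|v_2\|_{L^4}.$$

By scaling, the same holds uniformly for radii in $[\frac12,\frac32]$. Integrating over the radii in the shell gives

$$\|\Pi|v|^{1/2}\|_8^2=\big\||v|^{1/2}\Pi|v|^{1/2}\big\|_4\le Cb\|v\|.$$

Hölder's inequality then yields

$$\|\Pi v\Pi\|_4\le Cb\|v\|.\tag{16}$$

**Localization.** Choose a real Schwartz function $\zeta$ with $\int\zeta^4=1$ whose Fourier transform is supported in the unit ball. Put $\zeta_{\bf y}({\bf r})=\zeta(b({\bf r}-{\bf y}))$. A momentum shift of at most $2b$ keeps the support of $m$ inside the wider shell. Consequently

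$$\zeta_{\bf y}m=\Pi\zeta_{\bf y}m,\qquad m^2\le b^3\int\zeta_{\bf y}^2\,\Pi\,\zeta_{\bf y}^2\,d{\bf y}.$$

Indeed, the right side of the inequality is the multiplier obtained by convolving $\Pi$ with a probability density supported in $|{\bf q}|\le2b$. It is nonnegative and equals 1 on the support of $m$.

Using these relations, Hölder's inequality and Eq. (16), we find

$$\begin{aligned}\|m\Delta mZ\|_2^2&\le b^3\int\|\Pi\zeta_{\bf y}\Delta\Pi\|_4^2\,\|\zeta_{\bf y}mZ\|_4^2\,d{\bf y}\\&\le Cb^2\|\Delta\|^2\sup_{\bf y}\ \|\zeta_{\bf y}mZ\|_\infty\|\zeta_{\bf y}mZ\|_2 .\end{aligned}\tag{17}$$

**Born rate.** Put $w=w_{{\bf y},1/b}$ and $a=mG_0$. Then $|\zeta_{\bf y}|\le Cw$, and $|\partial_{\bf p}^\alpha a|\le Cb^{-1-|\alpha|}$ for $|\alpha|\le2$. Since $1/w$ is a quadratic polynomial, commuting it through $a$ gives the exact identity

$$wa=\big[a-2ib^2w\,({\bf r}-{\bf y})\cdot\nabla_{\bf p}a-b^2w\,\nabla_{\bf p}^2a\big]\,w .$$

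Each term in the bracket is a bounded function times a multiplier of size at most $C/b$ supported in the shell. With Eq. (15), this gives

$$\|\zeta_{\bf y}mZ\|_2\le\frac Cb\,\|\Pi\,wU\,D^{-1}\|_2\,\frac d\eta .$$

In momentum space,

$$\|\Pi\,wU\,D^{-1}\|_2^2=C\int d{\bf q}\,|\widehat{wU}({\bf q})|^2\int_{|\xi({\bf p})|\le10b}\frac{d{\bf p}}{\xi({\bf p}-{\bf q})^2+d^2}.$$

At fixed $|{\bf p}|$, the quantity $\xi({\bf p}-{\bf q})$ is linear in the cosine of the angle between ${\bf p}$ and ${\bf q}$, with slope of magnitude $2|{\bf p}||{\bf q}|$. The angular integral is therefore at most $C\min(d^{-2},(d|{\bf q}|)^{-1})$. The inner integral is then at most $Cb/[d(|{\bf q}|+d)]$.

By Eq. (6), the whole expression is at most $C\Gamma/(db^2)$. Thus

$$\|\zeta_{\bf y}mZ\|_2\le C(d\Gamma)^{1/2}/(\eta b^2).$$

We insert this and Eq. (15) into Eq. (17). The powers of $b$ cancel, and

$$\|m\Delta mZ\|_2^2\le C\|\Delta\|^2\,\frac{W\Gamma^{1/2}}{\eta^2d^{1/2}}\le C\|\Delta\|^2\frac\Lambda{\eta^2}.$$

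This proves Eqs. (14) and (13).

### C. Transition temperature

Let $\delta_E=(T^2+E^2)^{1/2}$ with $T\le1$. Then $|Y^{(n)}(E)|\le C\delta_E^{-1/2-n}$ for $n\le2$. For $\eta$ of either sign, define

$$\tilde Y(E,\eta)=[Y(E)+i\eta Y'(E)]\,\theta(\eta/\delta_E).$$

The Helffer-Sjöstrand formula$^{17}$ reads

$$Y(H)=\frac1\pi\iint\bar\partial\tilde Y\,(H-E-i\eta)^{-1}dE\,d\eta,\qquad\bar\partial=\tfrac12(\partial_E+i\partial_\eta).$$

The function $\bar\partial\tilde Y$ is supported in $|E|\le\frac12$, $|\eta|\le2\delta_E<3$, and is bounded there by $C|\eta|\delta_E^{-5/2}$. Equation (13) gives

$$|||Y(H)-Y(H_0)|||\le C\ell^2\Lambda^{1/2}\int\delta_E^{-3/2}dE\le C\ell^2\sqrt{\Lambda/T}.$$

Together with Eq. (12), this proves Eq. (7).

Equations (2) and (3) exclude an instability at $T\ge1$ for small $g$. By Eq. (5), for $0<y\le1$,

$$\sqrt{k_0(T_{c0}e^{-y})}\ge g^{-1/2}+c\sqrt\lambda\,y,\qquad\sqrt{k_0(T_{c0}e^{y})}\le g^{-1/2}-c\sqrt\lambda\,y .$$

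For $T\ge T_{c0}/e$, the error in Eq. (7) is at most $C\sqrt{\lambda x}$. Choose $y$ to be a large constant times $\sqrt x$. Then $gk>1$ at $T_{c0}e^{-y}$, and $gk<1$ at all $T\ge T_{c0}e^y$. This is the first part of Eq. (8).

For any $x$, an instability at $T\ge eT_{c0}$ requires $C\ell^2\sqrt{\Lambda/T}\ge c\sqrt\lambda$. This is the second part.

## IV. Pairing Constraint for a Finite Defect

Let $U$ be supported in a ball $\mathcal B$, and fix $T$. Constants in this section may depend on $U$ and $T$.

In Eq. (11), send ${\bf r}_0\to\infty$ at fixed $L$. In coordinates centered at ${\bf r}_0$, the operator $Y(H)$ converges strongly to $Y(H_0)$. The Hilbert-Schmidt norm is lower semicontinuous under this convergence. Letting $L\to\infty$ afterwards gives $k^A\ge k_0$.

For the reverse inequality we use the limiting absorption principle.$^{18}$ For a bounded, compactly supported potential, $-\nabla^2+U$ has no positive eigenvalues, and $1_{\mathcal B}G1_{\mathcal B}$ is uniformly bounded for $|E|\le\frac12$ and $0<\eta\le1$. We have

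$$Z=-G_0(U-UGU)G_0,\qquad |G_0({\bf r},{\bf r}')|\le\frac1{4\pi|{\bf r}-{\bf r}'|}.$$

It follows that $|Z({\bf r},{\bf r}')|\le C(1+|{\bf r}|)^{-1}(1+|{\bf r}'|)^{-1}$. Since $(1+|{\bf r}|)^{-4}$ is integrable, $|||Z|||\le C$ uniformly in $E$ and $\eta$.

Let $\varphi_\eta(\epsilon)=(2\eta^3/\pi)^{1/2}/(\epsilon^2+\eta^2)$, so that $\int\varphi_\eta^2=1$ and

$$\varphi_\eta(H-E)=(2\eta/\pi)^{1/2}\,{\rm Im}\,(H-E-i\eta)^{-1}.$$

The contribution of $Z$ to this operator has norm $O(\eta^{1/2})$. Hence, uniformly for $|E|\le\frac12$,

$$|||\varphi_\eta(H-E)|||^2\to\nu(E)\qquad(\eta\to0).\tag{18}$$

The function

$$K_\eta(\epsilon,\epsilon')=\int Y(E)^2\varphi_\eta(\epsilon-E)\varphi_\eta(\epsilon'-E)\,dE$$

is nonnegative and continuous, and its diagonal converges uniformly to $Y^2$. Given $\kappa>0$, take any sufficiently small $\eta$, and then take $s$ small. We then have $Y(\epsilon)Y(\epsilon')\le K_\eta(\epsilon,\epsilon')+\kappa$ for $|\epsilon|\le\frac12$ and $|\epsilon-\epsilon'|\le s$. Equations (2) and (3) give

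$$k^A\le k_s\le\int Y(E)^2\,|||\varphi_\eta(H-E)|||^2dE+C\kappa .$$

Letting $\eta\to0$ and then $\kappa\to0$, we obtain $k^A\le k_0$ from Eq. (18). This proves (ii).

## V. Gor'kov's Kernel for the Extremal Defect

The defect consists of many pairs of weak Bragg mirrors. Each pair traps a narrow beam at the Fermi energy, and all the beams cross in one small ball.

### A. One beam

Put $R=1/W$. Let $z$ be the coordinate along an axis through the origin, and let $\rho$ be the distance from that axis. With $\mu=R+iz$, the Gaussian beam is

$$u=(R/\mu)\,e^{iz-\rho^2/2\mu}=Ae^{iS},$$

where

$$t=\frac{R\rho^2}{R^2+z^2},\qquad A=\frac{R\,e^{-t/2}}{\sqrt{R^2+z^2}},\qquad S=z+\frac{zt}{2R}-\arctan\frac zR .$$

Differentiation gives

$$(\nabla^2+1)u=-u\Big(\frac2{\mu^2}-\frac{2\rho^2}{\mu^3}+\frac{\rho^4}{4\mu^4}\Big)=O\big(W^2(1+t)^2A\big),\tag{19}$$

and

$$\begin{gathered}|\partial_zS-1|+|\nabla^2S|+|\partial_zA|/A\le CW(1+t),\\|\nabla_\perp S|+|\nabla_\perp A|/A\le C(Wt)^{1/2},\qquad|\nabla^2A|/A\le CW(1+t)^2 .\end{gathered}\tag{20}$$

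Let $\beta(z)=(W/10)\,{\rm sgn}(z)\,[1-\theta(z/R)]$ and $B(z)=\int_0^z\beta$. Then $\beta=B=0$ for $|z|\le R$, and $B\ge(|z|/R-2)/10$. Our trial state is

$$\psi=WAe^{-B}\big[\cos S-\tfrac14\beta\sin3S\big].\tag{21}$$

Equations (19) and (20), with $|\beta^{(n)}|\le CW^{n+1}$ for $n\le2$, give

$$\begin{aligned}(\nabla^2+1)(Ae^{-B}\cos S)&=Ae^{-B}\big[2\beta\sin S+O(W^2(1+t)^2)\big],\\(\nabla^2+1)(\beta Ae^{-B}\sin3S)&=Ae^{-B}\big[-8\beta\sin3S+O(W^2(1+t)^2)\big].\end{aligned}$$

Since $2\sin S+2\sin3S=4\sin2S\cos S$, we obtain

$$|(H_0+4\beta\sin2S)\psi|\le CW^3(1+t)^2Ae^{-B}.$$

At fixed $z$, the transverse measure is $A^2d{\bf r}_\perp=\pi Re^{-t}dt$. Also $\int e^{-2B}dz\le CR$. Therefore

$$\|(1+t)\psi\|\le C,\qquad\|(H_0+4\beta\sin2S)\psi\|\le CW^2 .\tag{22}$$

To truncate the mirrors, put $\Theta=\theta(t/10\ell)\,\theta(z/10\ell R)$. The same integrals give

$$\|\psi\,1_{\Theta\ne1}\|^2\le C(e^{-10\ell}+e^{-2\ell})\le CW^2.\tag{23}$$

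Let ${\bf F}=-2\beta\Theta\cos2S\,\hat{\bf z}$. Because $|\partial_zt|\le t/R$, we have $|\partial_z\Theta|\le CW$, and so

$$\nabla\cdot{\bf F}=4\beta\Theta\sin2S+O(W^2(1+t)).\tag{24}$$

On the support of $\Theta$ we have $t\le20\ell$. Hence $\nabla\cdot{\bf F}\in\mathcal S_W$ for small $W$.

### B. Many beams

If $|{\bf r}|\ge R$ and ${\bf r}$ lies in the support of $\Theta$, then $\rho^2\le40\ell W|{\bf r}|^2$. Such points lie inside the double cone of half-angle $\alpha=7(\ell W)^{1/2}$ about the axis.

Choose a maximal family of axes with mutual angles $\vartheta_{jk}\in[2\alpha,\pi/2]$. It has $N\ge c/(\ell W)$ members. Construct $\psi_j,\Theta_j,{\bf F}_j$ for each axis, and set

$$U_*=\sum_{j=1}^N\nabla\cdot{\bf F}_j .$$

Each ${\bf F}_k$ is supported in $|{\bf r}|\ge R$ and inside its own cone. It therefore vanishes on the support of $\Theta_j$ for $j\ne k$. In particular the mirrors are disjoint, $U_*\in\mathcal S_W$, and $U_*$ is supported in $|{\bf r}|\le21\ell R$.

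Let $U$ be any potential allowed in (iii). Where $\Theta_j=1$, Eq. (24) gives $U-4\beta_j\sin2S_j=O(W^2(1+t_j))$. Elsewhere this difference is $O(W)$. Equations (22) and (23) yield

$$\|H\psi_j\|\le CW^2 .\tag{25}$$

The states need not be orthogonal, but their overlaps are small. From $1+\rho^2/R\le(1+t)(1+z^2/R^2)$ we get

$$|\psi_j|\le CW(1+\rho_j^2/R)^{-2}.$$

For two axes, write $\rho_j^2=n^2+a^2$ and $\rho_k^2=n^2+a'^2$, where $n$ is the coordinate normal to their plane. The volume element is $dn\,da\,da'/\sin\vartheta_{jk}$. Thus

$$|\langle\psi_j|\psi_k\rangle|\le\frac{CW^2}{\sin\vartheta_{jk}}\Big[\int\frac{da}{1+a^2/R}\Big]^3\le\frac{CW^{1/2}}{\sin\vartheta_{jk}} .$$

At most $C\vartheta^2/\alpha^2$ axes lie within an angle $\vartheta$ of a given one. Summing over dyadic ranges of $\vartheta$ gives

$$\sum_{k\ne j}|\langle\psi_j|\psi_k\rangle|^2\le CW\alpha^{-2}\ln(1/\alpha)\le C .$$

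Hence the operator $\gamma=\sum_j|\psi_j\rangle\langle\psi_j|$ satisfies

$$\|\gamma\|_2^2\le CN.\tag{26}$$

### C. Transition temperature

Let $\Delta$ be the indicator function of the ball $|{\bf r}|\le R^{1/2}$, so that $\|\Delta\|^2=(4\pi/3)W^{-3/2}$. In this ball $\beta_j=B_j=0$, $A_j\ge c$, and $\partial_zS_j=1+O(W)$ along the $j$th axis direction. The factor $\cos^2S_j$ oscillates many times across the ball, and so

$$\|\Delta\psi_j\|^2\ge cW^2R^{3/2}=cW^{1/2}.$$

Put $P=P_{[-T,T]}$. By Eq. (25), $\|(1-P)\psi_j\|\le CW^2/T$. If $T\ge C_1W^{7/4}$ with $C_1$ large, it follows that $\|\Delta P\psi_j\|^2\ge cW^{1/2}$. Using Eq. (26),

$$\|P\Delta P\|_2^2\ge\frac{[{\rm Tr}(\gamma P\Delta P)]^2}{\|\gamma\|_2^2}\ge cNW\ge\frac c\ell .$$

For small $T$ and $|\epsilon|,|\epsilon'|\le T$, we have $h=1$ and $f\ge c/T$. The rest of the integrand in Eq. (4) is nonnegative. Therefore

$$k^G(T)\ge\frac{cW^{3/2}}{\ell\,T}\qquad(C_1W^{7/4}\le T\le c).\tag{27}$$

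Take $T=cgW^{3/2}/\ell$. If $g\ge W^{1/5}$ and $W$ is small, this temperature lies in the stated range, and $gk^G(T)\ge1$. This proves (iii).

## VI. Range of Validity of Anderson's Theorem

### A. The threshold

Let $\lambda\to0$ with $W=T_{c0}^{\,a}$ and $a>0$ fixed. Then $\ell$ is of order $1/\lambda$, and the condition $g\ge W^{1/5}$ holds.

If $a>2/3$, result (i) gives

$$\sup_{U\in\mathcal S_W}\Big(\Big|\frac{T_c^G}{T_{c0}}-1\Big|+\Big|\frac{T_c^A}{T_{c0}}-1\Big|\Big)\to0 .\tag{28}$$

Anderson's theorem holds for every configuration, and the constraint has no effect to leading order.

If $a<2/3$, results (i) and (iii) give

$$c\,\lambda^2W^{3/2}\le\sup_{U\in\mathcal S_W}T_c^G\le C\lambda^{-5}W^{3/2},\tag{29}$$

where the constants now also depend on $a$. For the potential $U_*$, result (ii) gives

$$T_c^G/T_c^A=T_{c0}^{-(1-3a/2)+o(1)}\to\infty .\tag{30}$$

In ordinary units, the threshold is $W/E_F\sim(T_{c0}/E_F)^{2/3}$, up to logarithms.

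For $1/2<a<2/3$ we have $\Gamma\le CW^2\ll T_{c0}$. Thus Anderson's theorem can fail even when the Born mean free path exceeds the coherence length everywhere. The effect is collective. One trial state has $\int\psi_j^4$ of order $W^2$, so the single-level formula$^8$ would give only $T_c\sim gW^2$. The higher value arises because about $1/(\ell W)$ nearly degenerate states share one focus.

**TABLE I.** Transition temperature with nonmagnetic disorder.

| Theory | Configurations | Result |
|---|---|---|
| Anderson$^3$ | Uniform pair potential assumed | $T_c=T_{c0}$ |
| Kim$^4$ | Impurity average, with constraint | $T_{c0}[1-1/(\pi\lambda E_F\tau)]$, less a localization term |
| Suslov$^8$ | One resonant level | $T_c=(g/4)\int\psi^4$ |
| Dodaro and Kivelson$^9$ | Infinite random system | $T_c$ of the best configuration |
| This work | Every bounded $U$, both kernels | $T_c/T_{c0}\to1$ if $(W\Gamma)^{1/2}\ell^4\ll\lambda T_{c0}$ |
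| This work | Best $U\in\mathcal S_W$, Gor'kov's kernel | $T_c=\max(T_{c0},W^{3/2})$, up to logarithms |

### B. Scope

Gor'kov's kernel gives the second variation of the mean-field free energy. Equation (30) therefore exhibits an instability of the normal state that the constrained equation misses.

The instability is local. It occurs in any medium with $|U|\le W$ that contains a copy of $U_*$ to accuracy $W^2$, and it does not imply phase coherence across the sample. We treat $U$ as the given total potential and omit Coulomb effects and fluctuations. Result (ii) uses the order of limits in Eq. (4), and need not hold in a finite sample whose level spacing exceeds the widths of the resonances.

Result (i) holds for all bounded potentials, but we have proved it sharp only for short-wavelength disorder. If forward scattering is unrestricted, $\Gamma$ can be of order $W$. Our bounds then place the threshold value of $T_{c0}$ between $W^{3/2}$ and $W$, up to logarithms.

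## VII. Conclusions

For any bounded potential, the terms removed by the pairing constraint do not affect $T_c$ to leading order as long as $(W\Gamma)^{1/2}\ll T_{c0}$, up to logarithms. For short-wavelength disorder the threshold $W\sim T_{c0}^{2/3}$ is sharp. Beyond it the highest mean-field transition temperature is $W^{3/2+o(1)}$, and it is reached by a defect that the constrained kernel does not detect.
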